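\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\ICat}{\mathsf{ICat}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Br}{\mathsf{Br}}
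\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\PsMon}{\mathsf{PsMon}}
\newcommand{\TCat}{\mathsf{2Cat}_{\mathrm{ps}}}
\newcommand{\inta}{{\textstyle\int}}

\title{Monoidal Grothendieck Construction by Taking Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Moeller and Vasilakopoulou that monoidal fibrations and monoidal indexed categories form equivalent 2-categories, including its braided, symmetric and dual forms. The 2-functor sending a fibration to its fibres preserves products on the nose and is bijective on 1-cells and 2-cells. The two kinds of monoidal structure therefore consist of the same data subject to the same equations, and no theory of monoidal 2-categories is needed. Over a cartesian base, we also derive the equivalence between global and fibrewise monoidal structures from one bijection between natural transformations, without checking any coherence axiom separately.
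\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of categories varying over a base $\X$ can be presented as a pseudofunctor $\X^\op\to\Cat$ or as a fibration over $\X$, and the Grothendieck construction \cite{Gro} shows that the choice is immaterial. Moeller and Vasilakopoulou proved that it remains immaterial in the presence of tensor products. Their main theorem \cite[Thm.~3.10]{MV} gives a 2-equivalence between \emph{monoidal fibrations} and \emph{monoidal indexed categories}, or lax monoidal pseudofunctors into $\Cat$.

Both notions are defined as pseudomonoids, in the 2-categories $\Fib$ and $\ICat$ respectively, and the proof in \cite{MV} works one categorical level above them. The two 2-functors and the two natural isomorphisms that make up $\Fib\simeq\ICat$ are shown to be monoidal. Monoidal 2-categories are assembled into a 2-category, on which the formation of pseudomonoids is a representable 2-functor, and similarly in the braided and symmetric cases. The theorem follows because 2-functors preserve equivalences \cite[Rem.~2.5, Props.~2.6, 2.7, 2.9, Lem.~3.9]{MV}. Among related treatments, \cite[\S6]{BFMP} builds the monoidal total category of a lax monoidal functor by hand and sketches an approach by pseudomonoids, and \cite{CLPS} extends that approach to double categories. Discrete variants appear in \cite{HS,CFMM}, and an analogue is proved with $\infty$-operads in \cite[Prop.~A.2.1]{Hin} and \cite{Ram}.

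Our purpose is to prove the theorem without this upper level. The direction of the comparison matters. The total category of a product of indexed categories is only isomorphic to the product of the total categories, but the fibres of a product of fibrations are \emph{equal} to the products of the fibres. Taking fibres thus carries the data of a pseudomonoid across with no comparison cells to insert. Since it is also bijective on cells, it carries them back. This is the proof of Theorem~\ref{thm:main}. It needs no monoidal structure on a 2-functor, no quasi-inverse and no coherence theorem, and it treats the plain, braided and symmetric cases together. We prove the classical input as well.

The second principal result of \cite{MV}, Theorem~4.2 there, says that over a cartesian base a monoidal structure on the total category amounts to monoidal structures on the fibres. It builds on Shulman's \cite[Thm.~12.7]{Shu}, where the structures are converted into one another piece by piece; see also the detailed account in \cite{Ter}. In \cite[Lem.~4.3]{MV} the conversion is carried out for lax monoidal pseudofunctors instead. We connect the two tensor products by a cartesian arrow over the diagonal and prove that this induces a bijection on natural transformations, Lemma~\ref{lem:match}. All constraints and axioms then transfer at once.

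The plan of moving pseudomonoids along the classical correspondence belongs to \cite{BFMP,MV}, and it is folklore that a fully faithful product-preserving functor creates algebraic structure. Our contribution to the first theorem is the reduction to that elementary principle. For the second, the formulas relating the two tensor products and the use of cartesian factorizations are taken from \cite{Shu}, and presenting an equivalence by a span follows Makkai \cite{Mak}. We have not seen Lemma~\ref{lem:match} used in this way before.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} contains the definitions and the classical correspondence. The main theorem and its variants are proved in Section~\ref{sec:main}. Section~\ref{sec:cart}, on which the main theorem does not depend, treats cartesian bases. Appendix~\ref{sec:app} lists the resulting structures explicitly.

\section{Preliminaries}\label{sec:prelim}

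Categories are small relative to a fixed universe. A 2-equivalence is an equivalence of $\Cat$-enriched categories. We use the standard criterion \cite[\S1.11]{Kel}: a 2-functor is a 2-equivalence if it is an isomorphism on each hom-category and every object of its target is isomorphic to one in its image.

\subsection{Fibrations and Indexed Categories}

As in \cite{MV}, a fibration $P\colon\A\to\X$ comes with chosen cartesian liftings $\bar f\colon f^*b\to b$. It is \define{split} if these include the identities and are closed under composition. An arrow over an identity is \define{vertical}. Every $u\colon a\to b$ over $f$ factors uniquely as
\[
u=\bar f\circ u^\flat\qquad\text{with } u^\flat\colon a\to f^*b\text{ vertical},
\]
and $u$ is cartesian exactly when $u^\flat$ is invertible. In the 2-category $\Fib$, a 1-cell $(H,F)\colon P\to Q$ is a pair of functors such that $QH=FP$ and $H$ preserves cartesian arrows. A 2-cell $(\kappa,\eta)\colon(H,F)\Rightarrow(H',F')$ is a pair of natural transformations with $Q\kappa=\eta P$.

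An \define{indexed category} is a pseudofunctor $\M\colon\X^\op\to\Cat$. We write $f^*$ for $\M f$, and $\delta\colon f^*g^*\cong(gf)^*$ and $\gamma\colon\id\cong\id_x^*$ for its constraints. For $k\colon a\to f^*b$ and $\ell\colon b\to g^*c$, put
\[
\ell\bullet k=\delta\circ f^*\ell\circ k\colon\ a\to(gf)^*c.
\]
By the pseudofunctor axioms, $\bullet$ is associative with unit $\gamma$.

In the 2-category $\ICat$, a 1-cell from $\M$ to $\N\colon\Y^\op\to\Cat$ is a functor $F\colon\X\to\Y$ with a pseudonatural transformation $\tau\colon\M\Rightarrow\N F^\op$. The latter consists of functors $\tau_x\colon\M x\to\N Fx$ and natural isomorphisms $\tau_f\colon\tau_xf^*\cong(Ff)^*\tau_y$, for $f\colon x\to y$, such that
\begin{equation}\label{eq:psnat}
\tau_{\id}\circ\tau\gamma=\gamma,\qquad \tau_{gf}\circ\tau\delta=\tau_g\bullet\tau_f .
\end{equation}
For $k\colon a\to f^*b$ we put $\tau[k]=\tau_f\circ\tau_xk$. A 2-cell $(\eta,m)\colon(F,\tau)\Rightarrow(F',\tau')$ consists of $\eta\colon F\Rightarrow F'$ and natural transformations $m_x\colon\tau_x\Rightarrow\eta_x^*\tau'_x$ satisfying the modification axiom
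\begin{equation}\label{eq:modif}
\tau'_f\bullet m_x=m_y\bullet\tau_f .
\end{equation}
The composite $(G,\sigma)(F,\tau)$ has components $\sigma_{Fx}\tau_x$ and constraints $\sigma[\tau_f]$. The 2-cells compose by $\bullet$, with identities $\gamma$, and are whiskered by $\sigma[-]$ on one side and by precomposition on the other. These are the definitions of \cite[\S2.1]{MV}, written in components.

The \define{fibre 2-functor} $\Phi\colon\Fib\to\ICat$ leaves bases unchanged. It sends $P$ to the family of fibres $\A_x$, the functor $H$ to its restrictions $\tau_x=H|_{\A_x}$, and $\kappa$ to $m$, where
\[
f^*k=(k\bar f)^\flat,\quad \delta=(\bar g\bar f)^\flat,\quad\gamma=\id^\flat,\quad \tau_f=(H\bar f)^\flat,\quad m=\kappa^\flat .
\]
The pseudofunctor axioms, the naturality of $\delta,\gamma,\tau_f,m$, and the formulas
\begin{equation}\label{eq:flat}
(vu)^\flat=v^\flat\bullet u^\flat,\qquad (Hu)^\flat=\tau[u^\flat]
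\end{equation}
hold because in each case the two sides agree after composition with the chosen lifting. Applying \eqref{eq:flat} to the images under $H$ of $\id$ and $\bar g\bar f$ gives \eqref{eq:psnat}, and applying it to the naturality square of $\kappa$ at $\bar f$ gives \eqref{eq:modif}. It also shows that $\Phi$ preserves composition and whiskering.

The following is Grothendieck's theorem in the form we need; see also \cite[Ch.~10]{JY}.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item Each functor $\Phi\colon\Fib(P,Q)\to\ICat(\Phi P,\Phi Q)$ is an isomorphism.
\item For each $\M\colon\X^\op\to\Cat$ there are a fibration $P_\M\colon\inta\M\to\X$ and a strictly natural isomorphism $\M\cong\Phi P_\M$ over the identity of $\X$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Given $(F,\tau)$, formula \eqref{eq:flat} forces $Ha=\tau_xa$ and $(Hu)^\flat=\tau[u^\flat]$. This defines a functor over $F$, since \eqref{eq:psnat} and the naturality of $\tau_f$ give $\tau[\gamma]=\gamma$ and
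\[
\tau[\ell\bullet k]=\delta\circ(Ff)^*\tau_g\circ\tau_f\circ\tau f^*\ell\circ\tau k
=\delta\circ(Ff)^*(\tau_g\circ\tau\ell)\circ\tau_f\circ\tau k=\tau[\ell]\bullet\tau[k].
\]
It preserves cartesian arrows because $\tau_f$ is invertible. We have $\bar f^\flat=\id$, and $k^\flat=\gamma\circ k$ for vertical $k$. Hence $(H\bar f)^\flat=\tau_f$ and $Hk=\tau k$, so $\Phi(H,F)=(F,\tau)$.

Likewise, $(\eta,m)$ determines a unique family $\kappa$ over $\eta$ with $\kappa^\flat=m$. It is natural for vertical arrows because each $m_x$ is natural, and for chosen liftings by \eqref{eq:modif}. Every arrow is a composite of these two kinds.

(2) The objects of $\inta\M$ are pairs $(x,a)$ with $a\in\M x$. Its arrows are pairs $(f,k)$ with $k\colon a\to f^*b$, composed by $\bullet$. The arrows $(f,\id)$ are cartesian because $\delta$ is invertible, and we choose them as liftings. The assignment $k\mapsto(\id,\gamma\circ k)$ identifies $\M x$ with the fibre over $x$. By the unit axioms of $\M$, under this identification $(f,k)^\flat=k$, and $f^*$, $\delta$, $\gamma$ are those of $\M$.
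\end{proof}

\subsection{Pseudomonoids in cartesian 2-categories}\label{sec:psmon}

Let $\K$ be a 2-category with chosen finite 2-products, and use variables $a,b,\dots$ for product projections. The definitions of a monoidal category, functor and transformation \cite{JS} can then be read in $\K$, as in \cite{DS}. A \define{pseudomonoid} is an object $A$ with 1-cells $\ot\colon A\times A\to A$ and $I\colon\one\to A$ and invertible 2-cells
\[
\alpha\colon(a\ot b)\ot c\Rightarrow a\ot(b\ot c),\qquad\lambda\colon I\ot a\Rightarrow a,\qquad\rho\colon a\ot I\Rightarrow a
\]
satisfying the pentagon and triangle equations. It is \define{braided} when given an invertible $\beta\colon a\ot b\Rightarrow b\ot a$ satisfying the two hexagon equations, and \define{symmetric} if also $\beta_{b,a}\beta_{a,b}=\id$. A \define{morphism} is a 1-cell $H$ with invertible 2-cells $\phi\colon Ha\ot Hb\Rightarrow H(a\ot b)$ and $\phi_0\colon I\Rightarrow HI$ satisfying the equations of a (braided) monoidal functor. For \define{lax} morphisms invertibility is dropped, and for \define{oplax} ones the directions are also reversed. A \define{2-cell} is a 2-cell $H\Rightarrow H'$ satisfying the equations of a monoidal transformation. We obtain 2-categories $\PsMon(\K)$, $\Br\PsMon(\K)$ and $\Sym\PsMon(\K)$.

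Only the shape of these definitions will matter. Beyond the object $A$, \emph{all the data are cells between finite products, and all the axioms are equations between cells built from the data by composition and pairing}. Composites of morphisms and of 2-cells are built in the same way.

\section{The Monoidal Grothendieck Construction}\label{sec:main}

\subsection{Monoidal Fibrations and Monoidal Indexed Categories}

The product in $\Fib$ is $P\times Q\colon\A\times\B\to\X\times\Y$, with liftings chosen componentwise, and the terminal object is $\one\to\one$. The product in $\ICat$ is $(x,y)\mapsto\M x\times\N y$, with componentwise reindexing and constraints, and the terminal object is the category $\one$ indexed over $\one$. Following \cite{MV}, put
\[
\Mon\Fib=\PsMon(\Fib),\qquad\Mon\ICat=\PsMon(\ICat),
\]
and similarly with the prefixes $\Br$ and $\Sym$, and for opfibrations and opindexed categories.

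Spelled out, a \define{monoidal fibration} is a fibration which is a strict monoidal functor and whose total tensor product preserves cartesian arrows. A \define{monoidal indexed category} is a monoidal category $\X$ with a lax monoidal pseudofunctor $\X^\op\to(\Cat,\times,\one)$; see Appendix~\ref{sec:app}.

\subsection{The correspondence}

\begin{lem}\label{lem:strict}
The 2-functor $\Phi$ strictly preserves the terminal object, binary products and their projections.
\end{lem}

\begin{proof}
The fibre of $P\times Q$ over $(x,y)$ is the category $\A_x\times\B_y$, and $(u,v)^\flat=(u^\flat,v^\flat)$. The only fibre of $\one\to\one$ is $\one$.
\end{proof}

\begin{thm}[{\cite[Thm.~3.10]{MV}}]\label{thm:main}
Taking fibres gives 2-equivalences
\begin{gather*}
\Mon\Fib\simeq\Mon\ICat,\\
\Br\Mon\Fib\simeq\Br\Mon\ICat,\\
\Sym\Mon\Fib\simeq\Sym\Mon\ICat.
\end{gather*}
The same holds for $\Mon\Op\Fib\simeq\Mon\Op\ICat$ and its braided and symmetric forms.
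\end{thm}

\begin{proof}
Read `pseudomonoid' as plain, braided or symmetric throughout. By Lemma~\ref{lem:strict}, $\Phi$ commutes strictly with composition and pairing. Applying it to each piece of data therefore defines a 2-functor $\PsMon(\Fib)\to\PsMon(\ICat)$.

By Theorem~\ref{thm:classical}(1) and Lemma~\ref{lem:strict}, every cell from $(\Phi P)^n=\Phi(P^n)$ to $\Phi Q$ is the image of exactly one cell from $P^n$ to $Q$. Such a cell is invertible, or two such cells are equal, exactly when the same is true of the preimages. So every pseudomonoid structure on $\Phi P$ comes from a unique one on $P$. For the same reason our 2-functor is bijective on morphisms between given pseudomonoids, and on 2-cells between given morphisms.

Finally, let $\M$ be any pseudomonoid in $\ICat$. The isomorphism $\M\cong\Phi P_\M$ of Theorem~\ref{thm:classical}(2) merely renames the objects and arrows of each $\M x$. Renaming them in the pseudomonoid structure too, we get an isomorphic pseudomonoid on $\Phi P_\M$, which lies in the image by the previous paragraph. Hence the 2-functor is a 2-equivalence.

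Reversing the arrows in all base, total and fibre categories gives Theorem~\ref{thm:classical} and Lemma~\ref{lem:strict} for opfibrations, so the same argument proves the dual statements.
\end{proof}

For a monoidal category $\X$, let $\Mon\Fib(\X)$ and $\Mon\ICat(\X)$ consist of the objects with base $\X$ and the cells over identities. The latter is the 2-category $\Mon\TCat(\X^\op,\Cat)$ of lax monoidal pseudofunctors. Let $\Fib_{\mathrm s}$ consist of split fibrations and 1-cells preserving chosen liftings, and $\ICat_{\mathrm s}$ of strict functors and strictly natural 1-cells, in both cases with all 2-cells.

\begin{cor}\label{cor:variants}
The 2-equivalences of Theorem~\ref{thm:main} hold also with lax or oplax morphisms. They restrict to a fixed monoidal base, and to pseudomonoids in $\Fib_{\mathrm s}$ and $\ICat_{\mathrm s}$.
\end{cor}

\begin{proof}
The proof did not require $\phi,\phi_0$ to be invertible or to have a particular direction. Neither $\Phi$ nor the renaming changes anything in the base. Lastly, $P$ is split exactly when $\delta,\gamma$ are identities, and $H$ preserves chosen liftings exactly when all $\tau_f$ are identities. So Theorem~\ref{thm:classical} and Lemma~\ref{lem:strict} restrict to $\Fib_{\mathrm s}$ and $\ICat_{\mathrm s}$.
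\end{proof}

One can also fix the base before forming pseudomonoids. Let $\Fib(\X)$ and $\ICat(\X)$ consist of the objects over an arbitrary category $\X$ and the cells over identities. Their products are $\A\times_\X\B$ and $x\mapsto\M x\times\N x$. The 1-cells of $\Fib(\X)$ are called \define{fibred functors}.

\begin{cor}\label{cor:fibrewise}
There is a 2-equivalence $\PsMon(\Fib(\X))\simeq\TCat(\X^\op,\Mon\Cat)$, the right side being the 2-category of pseudofunctors into monoidal categories and strong monoidal functors. The braided, symmetric and dual forms hold too. Pseudomonoids in $\Fib_{\mathrm s}(\X)$ correspond to functors $\X^\op\to\Mon\Cat$ with strict monoidal reindexing.
\end{cor}

\begin{proof}
The fibres of $\A\times_\X\B$ are $\A_x\times\B_x$, and we identify the fibres of the terminal fibration $\id_\X$ with $\one$. The proof of Theorem~\ref{thm:main} then gives $\PsMon(\Fib(\X))\simeq\PsMon(\ICat(\X))$, and likewise in the split case.

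It remains to regroup the data. A pseudomonoid in $\ICat(\X)$ makes each $\M x$ monoidal. The modification axioms for its constraints say that $(\ot_f,I_f)$ makes $f^*$ a strong monoidal functor, which is strict when $\ot$ and $I$ are strictly natural. The axioms \eqref{eq:psnat} for $\ot$ and $I$ say that $\delta$ and $\gamma$ are monoidal. A morphism makes each $\tau_x$ monoidal, and the modification axioms for $\phi,\phi_0$ say that each $\tau_f$ is monoidal. A 2-cell is a modification with monoidal components.
\end{proof}

\section{(Co)cartesian case: matching the two monoidal structures}\label{sec:cart}

Over a cartesian base, the two orders of fixing the base and forming pseudomonoids give the same result.

\begin{thm}[{\cite[Thm.~12.7]{Shu}, \cite[Thm.~4.2]{MV}}]\label{thm:cart}
If $\X$ is cartesian monoidal, there are 2-equivalences
\[
\Mon\TCat(\X^\op,\Cat)\simeq\Mon\Fib(\X)\simeq\PsMon(\Fib(\X))\simeq\TCat(\X^\op,\Mon\Cat).
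\]
They have braided and symmetric forms, and dual forms for opfibrations over a cocartesian base. Under them, monoidal split fibrations correspond to functors $\X^\op\to\Mon\Cat$ with strict monoidal reindexing.
\end{thm}

By Corollaries~\ref{cor:variants} and~\ref{cor:fibrewise}, only the middle equivalence remains to be proved. We first compare the tensor products alone, with no constraints attached.

\begin{defi}
Let $P\colon\A\to\X$ be a fibration. A \define{global tensor} is a pair of 1-cells $\bt\colon P\times P\to P$ and $J\colon\one\to P$ of $\Fib$, lying over the product and the terminal object $1$ of $\X$. A \define{fibrewise tensor} is a pair of fibred functors $\ot\colon\A\times_\X\A\to\A$ and $I\colon\X\to\A$. A \define{link} between them consists of cartesian arrows
\[
\theta_{a,b}\colon a\ot b\to a\bt b\quad\text{over }\Delta\colon x\to x\times x,\qquad
\theta_x\colon I_x\to J\quad\text{over }!\colon x\to1,
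\]
natural in $(a,b)\in\A\times_\X\A$ and in $x\in\X$.
\end{defi}

We shall use \emph{cancellation}: if $v$ and $vu$ are cartesian, so is $u$. The same is true of chosen liftings in a split fibration.

Let $\A_1,\dots,\A_n$ be fibred over $\X$, and let $p\colon\X^n\to\X$ be a product functor with projections $\pi_i$. The chosen liftings $\varepsilon_i\colon\pi_i^*a_i\to a_i$ define a functor
\[
\pi^*\colon{\textstyle\prod}\A_i\longrightarrow{\textstyle\prod_\X}\A_i
\]
over $p$, for which $\varepsilon$ is natural. It preserves cartesian arrows by cancellation. If all $a_i$ lie over the same $x$, there is a unique $d\colon a\to\pi^*a$ over the diagonal $x\to p(x,\dots,x)$ with $\varepsilon d=\id$. It is natural by uniqueness and cartesian by cancellation. For $n=0$ the fibre product is $\X$ itself, $\pi^*$ picks out the terminal object $p$, and $d$ is the arrow $x\to p$.

\begin{lem}\label{lem:exist}
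Every global tensor is linked to a fibrewise tensor, and conversely. If $P$ is split and the given tensor preserves chosen liftings, the other can be taken to do so too.
\end{lem}

\begin{proof}
Given $(\bt,J)$, let $\theta$ be the chosen liftings, so that $a\ot b=\Delta^*(a\bt b)$ and $I_x={!^*J}$. These extend uniquely to functors over $\X$ making $\theta$ natural, and they preserve cartesian arrows by cancellation. Given $(\ot,I)$, put
\[
a\bt b=\pi_1^*a\ot\pi_2^*b,\qquad J=I_1,\qquad\theta_{a,b}=d_1\ot d_2,\qquad\theta_x=I(!).
\]
Then $\bt$ preserves cartesian arrows and $\theta$ is cartesian and natural, because $\pi^*$ and $d$ have these properties and $\ot,I$ are fibred functors. For the last assertion, use cancellation for chosen liftings.
\end{proof}

Now consider fibrations over $\X$ with linked tensors, and fibred functors between them. A \define{word} is an expression built from variables by means of the tensor, the unit and these functors, in which each variable occurs exactly once. A word $w$ with variables in $\A_1,\dots,\A_n$ and values in $\B$ can be read fibrewise, globally, or in the base:
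\[
w_\ot\colon{\textstyle\prod_\X}\A_i\to\B,\qquad w_\bt\colon{\textstyle\prod}\A_i\to\B,\qquad w_\times\colon\X^n\to\X .
\]
Here $w_\bt$ lies over $w_\times$ and preserves cartesian arrows. Since no variable is repeated, $w_\times$ is an $n$-fold product functor.

For $a\in\prod_\X\A_i$, define $\theta_w\colon w_\ot(a)\to w_\bt(a)$ recursively. It is the identity for a variable, $\theta_x$ for the unit, $H\theta_w$ for the word $Hw$, and $(\theta_v\bt\theta_w)\circ\theta$ for the tensor of $v$ and $w$. By induction on $w$, this arrow is natural and cartesian, lies over the diagonal, and satisfies
\begin{equation}\label{eq:subst}
\theta_{w(w_1,\dots,w_n)}=w_\bt(\theta_{w_1},\dots,\theta_{w_n})\circ\theta_w .
\end{equation}

Let $v,w$ be words with the same variables and values in the same fibration. A \define{fibrewise cell} is a vertical natural transformation $s\colon v_\ot\Rightarrow w_\ot$. A \define{global cell} is a natural transformation $t\colon v_\bt\Rightarrow w_\bt$ over the isomorphism $c\colon v_\times\cong w_\times$ that commutes with the projections. They \define{match} if
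\begin{equation}\label{eq:match}
\theta_w\circ s_a=t_a\circ\theta_v\qquad\text{for all }a\in{\textstyle\prod_\X}\A_i .
\end{equation}

\begin{lem}\label{lem:match}
Matching is a bijection between fibrewise and global cells from $v$ to $w$. It preserves identities, composition and substitution.
\end{lem}

\begin{proof}
Let $t$ be given. Since $c$ commutes with diagonals and $\theta_w$ is cartesian, there is a unique vertical $s_a$ satisfying \eqref{eq:match}. It is natural in $a$, because the two sides of each naturality square lie over the same arrow and agree after composition with $\theta_w$.

Conversely, let $s$ be given. Take $p=v_\times$, and for $a\in\prod\A_i$ consider the natural arrows
\[
e_v=v_\bt(\varepsilon)\circ\theta_v\colon v_\ot(\pi^*a)\to v_\bt(a),\qquad
e_w=w_\bt(\varepsilon)\circ\theta_w\colon w_\ot(\pi^*a)\to w_\bt(a).
\]
Composing their images in $\X$ with the projections shows that $e_v$ lies over the identity and $e_w$ over $c$. Being vertical and cartesian, $e_v$ is invertible. Naturality at $\varepsilon$ forces any matching $t$ to be
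\[
t_a=e_w\circ s_{\pi^*a}\circ e_v^{-1},
\]
and this formula does define a global cell. If $a\in\prod_\X\A_i$, the naturality of $\theta_v,\theta_w$ and the equation $\varepsilon d=\id$ give $e_v\circ v_\ot(d)=\theta_v$ and $e_w\circ w_\ot(d)=\theta_w$. Therefore
\[
t_a\circ\theta_v=e_w\circ s_{\pi^*a}\circ v_\ot(d)=e_w\circ w_\ot(d)\circ s_a=\theta_w\circ s_a ,
\]
so $t$ matches $s$.

Identities match, and composites match by pasting the squares \eqref{eq:match}. For substitution, let $s$ match $t$, and let $s_i$ match $t_i$ as cells from $v_i$ to $w_i$. The substituted cells from $v(v_i)$ to $w(w_i)$ are $s\circ v_\ot(s_i)$ and $t\circ v_\bt(t_i)$. By \eqref{eq:subst}, \eqref{eq:match} and naturality,
\begin{align*}
\theta_{w(w_i)}\circ s\circ v_\ot(s_i)
&=w_\bt(\theta_{w_i})\circ t\circ\theta_v\circ v_\ot(s_i)
=t\circ v_\bt(\theta_{w_i}\circ s_i)\circ\theta_v\\
&=t\circ v_\bt(t_i\circ\theta_{v_i})\circ\theta_v
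=t\circ v_\bt(t_i)\circ\theta_{v(v_i)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cart}]
Each 2-cell among the data in Section~\ref{sec:psmon} runs between two words. In $\PsMon(\Fib(\X))$ it is a fibrewise cell. In $\Mon\Fib(\X)$ it is a global cell, because the constraints of $\X$ are the isomorphisms commuting with projections. Both sides of every axiom, and all composites of morphisms and of 2-cells, are built from these cells by composition and substitution. So by Lemma~\ref{lem:match}, matching data are invertible together, satisfy the same axioms, and have matching composites.

We can thus form a 2-category $\mathcal L$ whose objects are fibrations with linked tensors and matching pseudomonoid constraints. Its 1-cells are fibred functors with matching monoidal structures, and its 2-cells are vertical transformations that are monoidal for either, hence both, of these. The forgetful 2-functors
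\[
\Mon\Fib(\X)\longleftarrow\mathcal L\longrightarrow\PsMon(\Fib(\X))
\]
are isomorphisms on hom-categories by Lemma~\ref{lem:match}. They are surjective on objects by Lemmas~\ref{lem:exist} and~\ref{lem:match}. Hence both are 2-equivalences.

This covers the braided and symmetric cases as well. In the split case, restrict to tensors and functors that preserve chosen liftings and use the last part of Lemma~\ref{lem:exist}. Reversing arrows gives the dual statements.
\end{proof}

\appendix

\section{The structures in components}\label{sec:app}

Nothing here is needed for the proofs. We write out the definitions of Section~\ref{sec:psmon} in $\ICat$ using the formulas of Section~\ref{sec:prelim}; compare \cite[Props.~3.5--3.7 and App.~A]{MV}.

The base components of a pseudomonoid $\M$ form a monoidal category $(\X,\ot,I,\alpha,\lambda,\rho)$. The remaining data are a pseudonatural transformation $\mu_{x,y}\colon\M x\times\M y\to\M(x\ot y)$, an object $\mu_0\in\M I$, and invertible modifications
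\[
\omega\colon(ab)c\to\alpha^*\bigl(a(bc)\bigr),\qquad\xi\colon\mu_0\,a\to\lambda^*a,\qquad\zeta\colon a\,\mu_0\to\rho^*a,
\]
where $ab$ abbreviates $\mu(a,b)$. The remaining axioms are
\begin{gather*}
\omega_{a,b,cd}\bullet\omega_{ab,c,d}=\mu[\gamma,\omega_{b,c,d}]\bullet\omega_{a,bc,d}\bullet\mu[\omega_{a,b,c},\gamma],\\
\mu[\gamma,\xi_b]\bullet\omega_{a,\mu_0,b}=\mu[\zeta_a,\gamma].
\end{gather*}
These are the data and the two axioms of a lax monoidal pseudofunctor $\X^\op\to\Cat$, with the equivalences $\alpha^*,\lambda^*,\rho^*$ placed on the target side. A braiding adds a braiding $\beta$ of $\X$ and an invertible modification $\chi\colon ab\to\beta^*(ba)$.

Every other axiom arises from the ordinary one by the same rule: replace composition by $\bullet$, identities by $\gamma$, the tensor of arrows by $\mu[-,-]$, and the action of a functor by $\tau[-]$. A morphism is then a strong monoidal functor $F$ with a monoidal pseudonatural transformation $\M\Rightarrow\N F^\op$. A 2-cell is a monoidal transformation with a monoidal modification.

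The monoidal fibration that Theorem~\ref{thm:main} assigns to $\M$ is $\inta\M\to\X$, with
\[
(x,a)\ot(y,b)=(x\ot y,\,ab),\qquad(f,k)\ot(g,\ell)=(f\ot g,\,\mu[k,\ell]).
\]
Its unit is $(I,\mu_0)$, and its constraints are $(\alpha,\omega)$, $(\lambda,\xi)$, $(\rho,\zeta)$ and, in the braided case, $(\beta,\chi)$. The two axioms displayed above are the second components of its pentagon and triangle.

\end{document}
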